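\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\qte}{\tilde Q_\eta}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2.\par\smallskip}

\title[Instability of Bourgain-Wang solutions]{A short proof of the instability of Bourgain-Wang solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

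\begin{document}

\begin{abstract}
We study the mass critical equation $i\pa_tu+\Delta u+|u|^2u=0$ in the plane. Merle, Rapha\"el and Szeftel showed that a Bourgain-Wang blow up solution with small radial regular part lies on a curve of solutions which scatter on one side of it and blow up in the log-log regime on the other. We give a shorter proof of their theorem. It rests on one Gronwall estimate in an explicit lens frame, which loses a fixed power of the scale and is uniform along the curve. This estimate replaces the modulation equations, the Morawetz functional, the $H^{3/2}$ bound, the compactness argument and the uniqueness theorem of the original proof. As in that proof, the log-log regime is recognized through a criterion of Rapha\"el.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This note concerns the focusing cubic Schr\"odinger equation
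\begin{equation}\label{nls}
i\pa_tu+\Delta u+f(u)=0,\qquad f(u)=|u|^2u,\qquad (t,x)\in\R\times\R^2 .
\end{equation}
Let
\[
X_k=\{g\in H^k:\ (1+|x|^k)g\in L^2\},\qquad \Sigma=X_1 .
\]
We use the standard Cauchy theory \cite{Caz,HNT}. The equation is locally well posed in $H^1$, and a solution continues as long as its $H^1$ norm is bounded. Data in $\Sigma$ or $X_2$ give solutions which are continuous in that space throughout their lifespan, and the flow is continuous on $\Sigma$. The mass $\|u\|_{L^2}^2$ and the energy
\[
E(u)=\frac12\int|\nabla u|^2-\int F(u),\qquad F(u)=\frac14|u|^4,
\]
are conserved, and solutions in $\Sigma$ obey the virial identity $\frac{d^2}{dt^2}\|xu\|_{L^2}^2=16E(u)$. Besides scaling, phase rotation and time reversal, the equation has the pseudo conformal symmetry
\begin{equation}\label{conformal}
\mathcal Cu(\tau,x)=\frac1{|\tau|}\,u\Big(-\frac1\tau,\frac x{|\tau|}\Big)e^{i\frac{|x|^2}{4\tau}} .
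\end{equation}
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$. The image of the solitary wave $e^{it}Q$ under \eqref{conformal} is the minimal mass blow up solution
\[
S(t,x)=\frac1{|t|}Q\Big(\frac x{|t|}\Big)e^{i\frac{|x|^2}{4t}-\frac it}.
\]

\subsection{Three known dynamics}

Three behaviors at mass slightly above $\|Q\|_{L^2}^2$ enter the statement.

\smallskip
{\it (i) Scattering.} A solution scatters forward if it is defined on a half line $[t_0,+\infty)$ and belongs to $L^4([t_0,+\infty)\times\R^2)$. Backward scattering is defined likewise. Both are stable properties \cite{CW,TVZ}.

\smallskip
{\it (ii) Pseudo conformal blow up.} The singularity of $S$ survives the addition of a smooth wave which is flat at the blow up point.

\begin{Thm}[Bourgain, Wang \cite{BW}]\label{thmbw}
Given an integer $A_0$, the following holds for all large $A$. Let $z^*\in X_A$ satisfy
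\begin{equation}\label{flat}
D^\beta z^*(0)=0\quad\text{for }|\beta|\le A-1,
\end{equation}
and let $z$ solve \eqref{nls} with $z(0)=z^*$. Then for some $t_0<0$ there is a unique solution $u_{BW}\in\mathcal C([t_0,0),X_{A_0})$ of \eqref{nls} such that
\begin{equation}\label{bwbound}
\|u_{BW}(t)-S(t)-z(t)\|_{X_{A_0}}\le|t|^{A_0}.
\end{equation}
\end{Thm}

By uniqueness, increasing $A_0$ does not change $u_{BW}$, and $u_{BW}$ is radial if $z^*$ is.

\smallskip
{\it (iii) Log-log blow up.} A solution blows up at time $T$ in the log-log regime if
\begin{equation}\label{loglog}
\|\nabla u(t)\|_{L^2}=(1+o(1))\,\|\nabla Q\|_{L^2}\sqrt{\frac{\log|\log(T-t)|}{2\pi(T-t)}}\quad\text{as }t\uparrow T .
\end{equation}
After the work of Perelman \cite{P} in dimension one, Merle and Rapha\"el \cite{MR1,MR2,MR3,MR4} and Rapha\"el \cite{R1} showed that, for slightly supercritical mass, this regime is stable and includes all solutions of nonpositive energy. The spectral property behind their theory was checked numerically in dimension two in \cite{FMR}.

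\subsection{Statement of the result}

We give a new proof of the main theorem of \cite{MRS}, which places the second dynamics on the common boundary of the other two.

\begin{Thm}[Merle, Rapha\"el, Szeftel]\label{thmmain}
There is a universal $\alpha^*>0$ such that the following holds for every large enough integer $A$. Let $z^*\in X_A$ be radial and satisfy \eqref{flat} and $\|z^*\|_{H^A}<\alpha^*$. Then $u_{BW}$ extends to an element of $\mathcal C((-\infty,0),\Sigma)$, and there is a continuous map $\Gamma:[-1,1]\to\Sigma$ for which the solutions $u_\eta$ of \eqref{nls} with $u_\eta(-1)=\Gamma(\eta)$ behave as follows.
\begin{itemize}
\item For $\eta=0$, $u_\eta=u_{BW}$.
\item For $\eta>0$, $u_\eta\in\mathcal C(\R,\Sigma)$ scatters in both time directions.
\item For $\eta<0$, $u_\eta\in\mathcal C((-\infty,T_\eta^*),\Sigma)$ scatters backward and blows up at a time $T^*_\eta<0$ in the log-log regime \eqref{loglog}. Moreover $T^*_\eta\to0$ as $\eta\to0$.
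\end{itemize}
\end{Thm}

{\it Comments on the result}

\smallskip
{\it 1. Comparison with previous works.} The proof in \cite{MRS} modulates the solution and controls the error by the energy/Morawetz functional of \cite{RS}. It then derives an $H^{3/2}$ bound from Strichartz and smoothing estimates, extracts a limit as $\eta\to0$, and identifies the limit by a separate uniqueness theorem. Here Proposition \ref{propmain} does the work of all these steps. Related results are known for the Chern-Simons-Schr\"odinger and half-wave equations \cite{KK,KKP}, and Bourgain-Wang solutions with several bubbles are built in \cite{RSZ}. We know of no other proof of Theorem \ref{thmmain}.

\smallskip
{\it 2. Origin of the ideas.} From \cite{MRS} we keep the parameters \eqref{param}, the profile equation, the prescription of the data near the singular time, and the use of the log-log criterion of \cite{R1}. The change of variables \eqref{lens} is a lens transform, see \cite{Car}. Paying for the polynomial growth of the linearized flow \cite{W} with flatness is the idea of \cite{BW}, used again in \cite{BCD}. Scalar products with the generalized kernel are integrated one after the other in \cite{RS} and in the appendix of \cite{MRS}. The use of a multiple of $\|y\e\|_{L^2}^2$ in place of a Morawetz term is due to Matsui \cite{Mat}. Our contribution is the norm \eqref{norm}, which closes without modulation and uniformly for both signs of $\eta$, and the application of the log-log criterion to $\mathcal Cu_\eta$ rather than to $u_\eta$.

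\smallskip
{\it 3. What is quoted.} Besides the Cauchy theory and Theorem \ref{thmbw}, we quote the stability of scattering (Lemma \ref{lemmaopen}), classical properties of the linearized operators (Lemma \ref{lemmaL}) and Rapha\"el's criterion (Proposition \ref{proploglog}). All three are also external inputs of \cite{MRS}, and nothing proved in \cite{MRS} is used. We do not track the size of $A$, whereas the argument of \cite{MRS} works with an explicit order of vanishing.

\subsection{Strategy of the proof}

The argument has three steps.

\step{1}{Approximate profiles}
A lens transform with scale $\la=\sqrt{t^2+\eta}$ turns \eqref{nls} into an autonomous equation with potential $\frac\eta4|y|^2$. A power series in $\eta$ gives a stationary state of this equation up to an error $O(\eta^\infty)$. In the original variables this is a deformation $\qte$ of $S$.

\step{2}{Stability with polynomial loss}
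Let $\om=\sqrt{t^2+|\eta|}$. The generalized kernel of the linearized equation is a chain of length four. We divide its $j$-th coordinate by $\om^j$. Together with the linearized energy, this gives a norm whose growth rate is $O(\om)$ in the rescaled time $s$. Since $\int\om\,ds=O(1+|\log\la|)$, errors are amplified by a fixed power of $\la^{-1}$ at most, which the flatness of $z^*$ absorbs. The estimate is applied once around $\qte+z$, to build $u_\eta$, and once around $u_{BW}$, to prove continuity at $\eta=0$.

\step{3}{Conclusion}
For $\eta>0$, $u_\eta(\pm1)$ is close to $S(\pm1)$ up to a phase, so $u_\eta$ scatters. For $\eta<0$ we reach the scale $\la=|\eta|^{3/2}$, at which $\mathcal Cu_\eta$ satisfies the log-log criterion. Blow up of $\mathcal Cu_\eta$ at any finite time means blow up of $u_\eta$ before $t=0$, so no lifespan estimate is needed.

\medskip
These steps occupy Sections \ref{secapprox}, \ref{seccontrol} and \ref{secproof} respectively.

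\medskip
\noindent{\bf Notations.} We write $(g,h)=\operatorname{Re}\int g\bar h$, $\|g\|=\|g\|_{L^2}$, $\langle y\rangle=1+|y|$ and $\Lambda=1+y\cdot\nabla$. The real and imaginary parts of $\e$ are $\e_1,\e_2$. The symbol $O_\cS(\eta^k)$ denotes a function each of whose Schwartz seminorms is $O(|\eta|^k)$. The linearized operators are
\[
L_+=-\Delta+1-3Q^2,\qquad L_-=-\Delta+1-Q^2,
\]
and $L_+\Lambda Q=-2Q$.

\section{Approximate solutions}\label{secapprox}

\subsection{The regular part}

Let $m\ge3$ be an integer, to be fixed in Section \ref{secproof}. Let $z^*$ be as in Theorem \ref{thmmain}, with $A\ge2m+4$.

\begin{Lemma}[Flatness of $z$]\label{lemmaz}
If $\alpha^*$ is small depending on $m$, then $z\in\mathcal C([-1,1],X_2)$ and, on $[-1,1]\times\R^2$,
\begin{equation}\label{zbounds}
|\pa_tz|+|\Delta z|\lesssim\alpha^*,\qquad |z|+|\nabla z|\lesssim\alpha^*\min(1,|t|+|x|)^m,
\end{equation}
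with constants depending only on $m$.
\end{Lemma}

\begin{proof}
Since $H^{2m+4}$ is an algebra, the contraction principle gives $\|z(t)\|_{H^{2m+4}}\lesssim\alpha^*$ for $|t|\le1$. By the equation, $\pa_t^j\pa_x^\beta z$ is a polynomial without constant term in the space derivatives of $z,\bar z$ of order at most $2j+|\beta|$. It is therefore $O(\alpha^*)$ if $j+|\beta|\le m+1$. By \eqref{flat}, it vanishes at $(0,0)$ if $j+|\beta|\le m$. Taylor's formula concludes.
\end{proof}

The stability theory of \cite{CW,TVZ} states that a solution with finite $L^4_{t,x}$ norm on a half line keeps this property under small $L^2$ perturbations of its data, with persistence of regularity. Since $\|S(t)\|_{L^4}^4=t^{-2}\|Q\|_{L^4}^4$, it has the following special case.

\begin{Lemma}[Scattering near $S$]\label{lemmaopen}
There is a universal $\kappa>0$ with the following property. If $u(1)\in\Sigma$ and $\|u(1)-e^{i\theta}S(1)\|\le\kappa$ for some $\theta\in\R$, then the solution $u$ belongs to $\mathcal C([1,+\infty),\Sigma)$ and scatters forward. The same holds backward from $t=-1$.
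\end{Lemma}

\subsection{The singular part}

For $|\eta|<1$, let $J_\eta$ be the connected component of $\{t:t^2+\eta>0\}$ which contains $-1$. On $J_\eta$, set
\begin{equation}\label{param}
\la(t)=\sqrt{t^2+\eta},\qquad\gamma(t)=1+\int_{-1}^t\frac{dt'}{\la(t')^2},\qquad\om(t)=\sqrt{t^2+|\eta|},
\end{equation}
and introduce the variables $y=x/\la$ and $s$, with $\pa_s=\la^2\pa_t$. For $t\in J_\eta\cap[-1,1]$,
\begin{equation}\label{omega}
\max(\la,|t|,\sqrt{|\eta|})\le\om\le2,\qquad|\pa_s\om|\le\om^2 .
\end{equation}
The lens transform $\cT=\cT_\eta(t)$ is defined by
\begin{equation}\label{lens}
\cT w(x)=\frac1\la\,e^{i\gamma+i\frac{t|y|^2}4}w(y).
\end{equation}
It satisfies
\begin{equation}\label{lensnorm}
\|\cT w\|=\|w\|,\qquad\|x\cT w\|=\la\|yw\|,\qquad\la\|\nabla\cT w\|=\big\|\nabla w+\tfrac{it}2yw\big\|.
\end{equation}
From $\la\la_t=t$, $\la^3\la_{tt}=\eta$ and $\la^2\gamma_t=1$ we get, for $u=\cT w$,
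\begin{equation}\label{lenseq}
i\pa_tu+\Delta u+f(u)=\la^{-2}\,\cT\big(i\pa_sw-\cH w+f(w)\big),\qquad\cH=-\Delta+1+\frac\eta4|y|^2 .
\end{equation}

We recall the classical facts on $L_\pm$ that we need.

\begin{Lemma}[\cite{W,Kw}]\label{lemmaL}
The operator $L_+$ is a bijection of the space of real radial Schwartz functions. Let $\rho=L_+^{-1}(|y|^2Q)$. There is $c>0$ such that, for all radial $\e\in H^1$,
\[
(L_+\e_1,\e_1)+(L_-\e_2,\e_2)\ge c\|\e\|_{H^1}^2-\frac1c\Big[(\e_1,Q)^2+(\e_1,|y|^2Q)^2+(\e_2,\rho)^2\Big].
\]
\end{Lemma}

\begin{Lemma}[The profile]\label{lemmaP}
There is a smooth family $\eta\mapsto P=P_\eta$ of real radial Schwartz functions such that $P_0=Q$ and
\[
\Psi:=-\cH P+P^3=O_\cS(\eta^k)\quad\text{for every }k .
\]
The operators $\cL_+=\cH-3P^2$ and $\cL_-=\cH-P^2$ satisfy
\begin{equation}\label{chain}
\begin{aligned}
\cL_+\rho&=|y|^2P+O_\cS(\eta),&\cL_-(|y|^2P)&=-4\Lambda P+O_\cS(\eta^2),\\
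\cL_+\Lambda P&=-2P-\eta|y|^2P+O_\cS(\eta^2),&\cL_-P&=O_\cS(\eta^2).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{massenergy}
\|P\|^2=\|Q\|^2-\frac\eta4\|yQ\|^2+O(\eta^2),\qquad E(P)=\frac\eta8\|yP\|^2+O(\eta^2).
\end{equation}
\end{Lemma}

\begin{proof}
Put $p_0=Q$, and define $p_k$ for $k\ge1$ by
\[
L_+p_k=-\frac14|y|^2p_{k-1}+\sum_{\substack{j_1+j_2+j_3=k\\ j_1,j_2,j_3<k}}p_{j_1}p_{j_2}p_{j_3}.
\]
The formal series $\sum\eta^kp_k$ solves $\cH P=P^3$. We sum it as in Borel's lemma: $P=\sum\chi(M_k\eta)\eta^kp_k$, where $\chi$ is a cutoff equal to $1$ near $0$ and $M_k\to\infty$ fast enough. Then $\Psi$ is a smooth function of $\eta$, with values in the Schwartz space, whose Taylor series vanishes.

The first identity in \eqref{chain} follows from $P=Q+O_\cS(\eta)$. Next, $\cL_-P=-\Psi$ and $\cL_-(|y|^2P)=-4\Lambda P-|y|^2\Psi$. Differentiating the equation of $\mu P(\mu y)$ at $\mu=1$ gives $\cL_+\Lambda P=-2P-\eta|y|^2P-(\Lambda+2)\Psi$.

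For the mass, note that $p_1=-\rho/4$ and $2(Q,\rho)=-(\Lambda Q,|y|^2Q)=\|yQ\|^2$. For the energy, use the Pohozaev identity $(\Psi,\Lambda P)=-2E(P)+\frac\eta4\|yP\|^2$.
\end{proof}

The singular part of our solutions is
\[
\qte(t)=\cT_\eta(t)P_\eta,\qquad t\in J_\eta .
\]
For fixed $t<0$, $\qte(t)\to\tilde Q_0(t)=S(t)$ in $\Sigma$ as $\eta\to0$. For fixed $t>0$, we have $\gamma(t)=\pi/\sqrt\eta-1/t+o(1)$ as $\eta\downarrow0$, so that
\begin{equation}\label{afterzero}
e^{-i\pi/\sqrt\eta}\,\qte(t)\to S(t)\quad\text{in }\Sigma .
\end{equation}

\section{Control of the flow away from the singular time}\label{seccontrol}

The next proposition is the only dynamical estimate that we prove. It involves neither $z$ nor $m$, and all constants in this section are universal.

\begin{Prop}[Stability with polynomial loss]\label{propmain}
There are an integer $K\ge5$ and $\delta>0$ with the following property. Let $|\eta|\le\delta$. Let $I\subset J_\eta$ be a compact interval contained in $[-1,0]$ or in $[0,1]$, and let $T$ be its endpoint closest to $0$. Let $Z\in\mathcal C(I,X_2)\cap\mathcal C^1(I,L^2)$ be radial, with
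\begin{equation}\label{hypZ}
|Z|+|\nabla Z|+|\pa_tZ|\le\delta,\qquad|Z|\le(|t|+|x|)^3 .
\end{equation}
Set
\[
U=\qte+Z,\qquad G=\la^2\,\cT^{-1}\big(i\pa_tU+\Delta U+f(U)\big).
\]
Let $u$ solve \eqref{nls} with radial data $u(T)\in X_2$. Assume that $G\in\mathcal C(I,\Sigma)$ and that, for all $t\in I$,
\begin{equation}\label{hypD}
D(t):=\frac{\|u(T)-U(T)\|_\Sigma}{\la(T)^K}+\left|\int_T^t\frac{\|G(t')\|_\Sigma}{\la(t')^K}\,dt'\right|\le\delta\la(t)^4 .
\end{equation}
Then $u$ is defined on $I$, and
\[
\la(t)\,\|u(t)-U(t)\|_\Sigma\lesssim D(t)\quad\text{for all }t\in I .
\]
\end{Prop}

\begin{proof}
We use \eqref{omega} throughout. The implicit constants do not depend on $\delta$, provided it is small.

\step{1}{The equation and the norm}
Write $\cT^{-1}U=W=P+\zeta$ and $\cT^{-1}u=W+\e$. Then
\begin{align*}
\zeta&=\la e^{-i\gamma-i\frac{t|y|^2}4}Z(t,\la y),\\
\pa_s\zeta&=\la e^{-i\gamma-i\frac{t|y|^2}4}\Big[t\Lambda Z-iZ-\frac i4|x|^2Z+\la^2\pa_tZ\Big](t,\la y),
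\end{align*}
so \eqref{hypZ} gives
\begin{equation}\label{zeta}
|\zeta|\le\delta\om,\qquad|\zeta|\le\om^4\langle y\rangle^3,\qquad|\pa_s\zeta|\lesssim\om(1+\om^2|y|^2).
\end{equation}
In particular $W$ is bounded. By \eqref{lenseq},
\begin{equation}\label{eqe}
i\pa_s\e=\cH\e-\big(f(W+\e)-f(W)\big)-G .
\end{equation}
The function $\e$ is continuous with values in $X_2$ and $\mathcal C^1$ with values in $L^2$, which justifies the computations below. Define
\[
a_0=(\e_2,\rho),\qquad a_1=(\e_1,|y|^2P),\qquad a_2=(\e_2,\Lambda P),\qquad a_3=(\e_1,P),
\]
and
\begin{equation}\label{norm}
\cN^2=\|\e\|_{H^1}^2+\om^2\|y\e\|^2+\sum_{j=0}^3\frac{a_j^2}{\om^{2j}} .
\end{equation}
By \eqref{lensnorm},
\begin{equation}\label{compare}
\la\|u-U\|_\Sigma\lesssim\cN\lesssim\om^{-3}\|\e\|_\Sigma\lesssim\la^{-4}\|u-U\|_\Sigma .
\end{equation}
We argue by continuity from $t=T$, under the bootstrap assumption
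\begin{equation}\label{boot}
\cN\le\sqrt\delta\,\om^4 .
\end{equation}
For $\delta$ small, it holds strictly at $t=T$ by \eqref{hypD} and \eqref{compare}. The Sobolev inequality and the radial bound $\|\e\|_{L^\infty(|y|\ge1)}\lesssim\|\e\|_{H^1}$ then give
\begin{equation}\label{weighted}
\int(1+\om^2|y|^2)\big(|\e|^2+|\e|^3\big)\lesssim\cN^2 .
\end{equation}

\step{2}{The generalized kernel}
Rewrite \eqref{eqe} as $i\pa_s\e=\cL_+\e_1+i\cL_-\e_2-R-G$, where
\[
R=f(W+\e)-f(W)-f'(P)\e,\qquad|R|\lesssim|\zeta||\e|+|\e|^2+|\e|^3 .
\]
Let $r=\om^4\cN+\|G\|_\Sigma$. By \eqref{zeta} and \eqref{boot}, the integral of $R+G$ against any of $\rho$, $|y|^2P$, $\Lambda P$, $P$ is $O(r)$. Since $|\eta|\le\om^2$, the identities \eqref{chain} yield
\begin{align*}
\pa_sa_0&=-a_1+O(\om^2\cN+r),&\pa_sa_1&=-4a_2+O(r),\\
\pa_sa_2&=2a_3+\eta a_1+O(r),&\pa_sa_3&=O(r).
\end{align*}
Now $|a_j|\le\om^j\cN$. Hence $|\pa_sa_j|\lesssim\om^{j+1}\cN+\|G\|_\Sigma$ for each $j$, and
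\begin{equation}\label{da}
\Big|\pa_s\sum_{j=0}^3\frac{a_j^2}{\om^{2j}}\Big|\lesssim\om\cN^2+\om^{-3}\|G\|_\Sigma\,\cN .
\end{equation}

\step{3}{Energy and variance}
Let
\[
\cE=\frac12(\cH\e,\e)-\int\Big[F(W+\e)-F(W)-\operatorname{Re}\big(f(W)\bar\e\big)\Big].
\]
Its gradient with respect to $\e$ is $\cE'=\cH\e-f(W+\e)+f(W)$, and \eqref{eqe} reads $\pa_s\e=-i\cE'+iG$. As $\pa_sW=\pa_s\zeta$,
\[
\pa_s\cE=(\cE',iG)-\big(\pa_s\zeta,\ f(W+\e)-f(W)-f'(W)\e\big).
\]
The first term is $O(\cN\|G\|_\Sigma)$ after one integration by parts. In the second, the right factor is $O(|\e|^2+|\e|^3)$, so \eqref{zeta} and \eqref{weighted} apply. Thus
\begin{equation}\label{dE}
|\pa_s\cE|\lesssim\om\cN^2+\|G\|_\Sigma\,\cN .
\end{equation}
Next, $f(W+\e)-f(W)$ is the sum of a real multiple of $\e$ and of $(|W+\e|^2-|W|^2)W$. Hence \eqref{eqe} gives
\[
\big|\pa_s\|y\e\|^2\big|\lesssim\|y\e\|\big(\|\nabla\e\|+\|yG\|\big)+\int|y|^2|W|\big(|\e|^2+|\e|^3\big).
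\]
By \eqref{zeta}, $\om^2|y|^2|W|\lesssim\om(1+\om^2|y|^2)$. Using \eqref{weighted} again, we obtain
\begin{equation}\label{dV}
\big|\pa_s\big(\om^2\|y\e\|^2\big)\big|\lesssim\om\cN^2+\|G\|_\Sigma\,\cN .
\end{equation}

\step{4}{Coercivity and integration}
Since $\|W-Q\|_{L^\infty}\lesssim\delta$ and $\|\e\|_{H^1}\lesssim\sqrt\delta$,
\[
2\cE=(L_+\e_1,\e_1)+(L_-\e_2,\e_2)+\frac\eta4\|y\e\|^2+O\big(\sqrt\delta\,\|\e\|_{H^1}^2\big).
\]
The three scalar products in Lemma \ref{lemmaL} equal $a_3$, $a_1$, $a_0$ up to $O(\delta\|\e\|)$, and $\om^2+\frac\eta4\ge\frac34\om^2$. So for a large universal $M$ and $\delta$ small, the quantity
\[
\cF=2\cE+\om^2\|y\e\|^2+M\sum_{j=0}^3\frac{a_j^2}{\om^{2j}}
\]
satisfies $\cN^2\lesssim\cF\lesssim\cN^2$. We add \eqref{da}, \eqref{dE} and \eqref{dV} and return to the time $t$:
\begin{equation}\label{dF}
|\pa_t\cF|\le2C_1\frac\om{\la^2}\,\cF+2C_1\frac{\|G\|_\Sigma}{\la^5}\sqrt\cF,
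\end{equation}
with $C_1$ universal. For $t'$ between $T$ and $t$,
\[
\left|\int_{t'}^t\frac\om{\la^2}\right|\le2\log\frac3{\la(t')} .
\]
Indeed, if $\eta\ge0$, the integrand is $1/\la=|\pa_t\log(|t|+\la)|$. If $\eta<0$, it is at most $2|t|/\la^2=2|\pa_t\log\la|$.

Fix an integer $K\ge2C_1+5$. Gronwall's lemma applied to \eqref{dF} gives
\[
\cN(t)\lesssim\frac{\cN(T)}{\la(T)^{2C_1}}+\left|\int_T^t\frac{\|G(t')\|_\Sigma}{\la(t')^{2C_1+5}}\,dt'\right|\lesssim D(t)\le\delta\,\om(t)^4,
\]
where we used \eqref{compare} at time $T$. For $\delta$ small this strictly improves \eqref{boot}. By \eqref{compare}, it also bounds $u$ in $H^1$, and it gives the stated estimate on all of $I$.
\end{proof}

\section{Instability of Bourgain-Wang solutions}\label{secproof}

We now fix the universal integers
\[
m=6K+18,\qquad A_0=K+5 .
\]
We take $A\ge2m+4$ large enough for Theorem \ref{thmbw}. The constant $\alpha^*$ is small and universal. Finally $|\eta|\le\eta^*$, where $\eta^*>0$ is small and may depend on $z^*$.

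\subsection{Construction of the family}

For $\eta\ne0$, set
\[
\begin{array}{lll}
T_\eta=0,&I_\eta=[-1,1]&\text{if }\eta>0,\\[2pt]
T_\eta=-\sqrt{|\eta|+|\eta|^3},\quad&I_\eta=[-1,T_\eta]\quad&\text{if }\eta<0,
\end{array}
\]
and let $u_\eta$ be the solution of \eqref{nls} with
\begin{equation}\label{data}
u_\eta(T_\eta)=\qte(T_\eta)+z(T_\eta).
\end{equation}

\begin{Lemma}[Uniform control]\label{lemmafamily}
The solution $u_\eta$ is defined on $I_\eta$, and for $t\in I_\eta$,
\begin{equation}\label{uniform}
\|u_\eta(t)-\qte(t)-z(t)\|_\Sigma\lesssim(\alpha^*+|\eta|)\,\la(t)^{K+5} .
\end{equation}
The same holds for $\eta=0$, with $u_0=u_{BW}$ and $I_0=[-1,0)$.
\end{Lemma}

\begin{proof}
We apply Proposition \ref{propmain} with $Z=z$, which satisfies \eqref{hypZ} by \eqref{zbounds}. Let $\zeta=\cT^{-1}z$. By \eqref{zbounds},
\begin{equation}\label{zetaflat}
|\zeta|+|\nabla\zeta|\lesssim\alpha^*\om^m\langle y\rangle^{m+1} .
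\end{equation}
Since $z$ solves \eqref{nls},
\[
G=\Psi+f(P+\zeta)-f(P)-f(\zeta).
\]
After expansion, every term other than $\Psi$ contains a factor $P$ and a factor $\zeta$ or $\bar\zeta$. Hence $\|G\|_\Sigma\lesssim(\alpha^*+|\eta|)\om^m$.

On $I_\eta$ we have $\om^3\lesssim\la$. This is clear for $\eta\ge0$, and for $\eta<0$ it follows from $\om^2=\la^2+2|\eta|$ and $\la\ge|\eta|^{3/2}$. Therefore
\[
\|G\|_\Sigma\lesssim(\alpha^*+|\eta|)\la^{2K+6} .
\]
For $\eta\neq0$, take $T=T_\eta$ and $I=[-1,T_\eta]$, and also $I=[0,1]$ if $\eta>0$. As $\la$ increases with $|t|$, we get $D(t)\lesssim(\alpha^*+|\eta|)\la(t)^{K+6}$. So \eqref{hypD} holds, and \eqref{uniform} follows.

For $\eta=0$, take $u=u_{BW}$ and $I=[-1,-\sigma]$ with $\sigma>0$ small. By \eqref{bwbound}, the data add $O(\sigma^5)$ to $D$, so \eqref{hypD} still holds. Then let $\sigma\to0$.
\end{proof}

By \eqref{uniform}, $\|u_\eta(-1)-S(-1)\|\lesssim\alpha^*+o(1)$ as $\eta\to0$. For $\eta>0$, \eqref{afterzero} also gives $\|u_\eta(1)-e^{i\pi/\sqrt\eta}S(1)\|\lesssim\alpha^*+o(1)$. Lemma \ref{lemmaopen} now shows that, for $\alpha^*$ and $\eta^*$ small,
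\begin{equation}\label{scatters}
\begin{gathered}
u_\eta\text{ extends to }-\infty\text{ and scatters backward for all }|\eta|\le\eta^*,\\
u_\eta\text{ extends to }+\infty\text{ and scatters forward for }0<\eta\le\eta^*.
\end{gathered}
\end{equation}

\subsection{The limit $\eta\to0$}

\begin{Lemma}[Convergence to $u_{BW}$]\label{lemmalimit}
Let $u_n$ be radial $X_2$ solutions of \eqref{nls}. Assume that each $t\in[-1,0)$ lies in the lifespan of $u_n$ for $n$ large, and that
\[
\limsup_{n\to\infty}\|u_n(t)-S(t)-z(t)\|_\Sigma\le C|t|^{K+5},
\]
with $C$ independent of $t$. Then $u_n(t)\to u_{BW}(t)$ in $\Sigma$ for every $t<0$.
\end{Lemma}

\begin{proof}
We apply Proposition \ref{propmain} with $\eta=0$ and $Z=u_{BW}-S$, so that $U=u_{BW}$ and $G=0$. Let us check \eqref{hypZ}. By \eqref{bwbound} and the Sobolev embedding, $\|Z-z\|_{W^{2,\infty}}\lesssim|t|^{K+5}$. In view of \eqref{zbounds}, for $t$ near $0$,
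\[
|Z|+|\nabla Z|+|\Delta Z|\lesssim\alpha^*,\qquad|Z|\le(|t|+|x|)^3 .
\]
Since $|S|^2(|t|+|x|)^3\lesssim|t|$, we also have
\[
|\pa_tZ|\le|\Delta Z|+|f(S+Z)-f(S)|\lesssim\alpha^*+|t| .
\]
So \eqref{hypZ} holds on some interval $[t_1,0)$.

Take $I=[t_1,-\sigma]$ and $u=u_n$. By the assumption and \eqref{bwbound}, $D\le C'\sigma^5$ for $n$ large, with $C'$ independent of $\sigma$. Hence \eqref{hypD} holds if $\sigma$ is small, and
\[
\limsup_{n\to\infty}\|u_n(t_1)-u_{BW}(t_1)\|_\Sigma\lesssim C'\sigma^5/|t_1| .
\]
Letting $\sigma\to0$ gives convergence at time $t_1$. The continuity of the flow extends it to every $t<0$.
\end{proof}

\subsection{Proof of the main theorem}

Let $Q_b=Qe^{-ib|y|^2/4}$. The following sufficient condition for log-log blow up is Lemma 6 of \cite{R1}, combined with \cite{MR4} for the exact law \eqref{loglog} and for nonpositive energy. We state it in the normalization recalled in \cite[Section 4.3]{MRS}. We need neither the sharp constant $C_0=\sqrt8/\|yQ\|$ nor the lifespan bound which is added there.

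\begin{Prop}[Log-log criterion, Rapha\"el \cite{R1}]\label{proploglog}
There are universal constants $\alpha_0,C_0>0$ with the following property. Let
\[
v_0(x)=\frac{e^{i\gamma_0}}{\la_0}(Q_{b_0}+\e_0)\Big(\frac x{\la_0}\Big),
\]
where $\la_0>0$, $\e_0$ is radial, $|b_0|+\|\e_0\|_{H^1}\le\alpha_0$, and
\begin{equation}\label{ortho}
(\e_0,|y|^2Q)=(\e_0,i\Lambda Q)=(\e_0,i\Lambda^2Q)=0 .
\end{equation}
Assume that
\begin{equation}\label{criterion}
\begin{gathered}
\|Q\|^2<\|v_0\|^2\le\|Q\|^2+\alpha_0,\qquad E(v_0)\le\alpha_0\|\nabla v_0\|^2,\\
b_0/\la_0>C_0\sqrt{|E(v_0)|}.
\end{gathered}
\end{equation}
Then the solution with data $v_0$ blows up forward in finite time, in the log-log regime.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We work with $\eta\in[-\eta^*,\eta^*]$ and $\Gamma(\eta)=u_\eta(-1)$. A linear change of parameter gives the interval $[-1,1]$ of the statement.

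\step{1}{Continuity and scattering}
For $\eta\ne0$, the time $T_\eta$ and the data \eqref{data} depend continuously on $\eta$. So does $\Gamma(\eta)$, by the continuity of the flow on $\Sigma$. If $\eta_n\to0$, then \eqref{uniform} shows that Lemma \ref{lemmalimit} applies to $u_{\eta_n}$. Thus $\Gamma$ is also continuous at $0$. The scattering statements are \eqref{scatters}. It remains to study the forward behavior for $\eta<0$.

\step{2}{The pseudo conformal image}
Let $\eta<0$ and $T=T_\eta$. In this step and the next, $\la,\om,\gamma$ and $\zeta=\cT^{-1}z$ are evaluated at $T$, and constants in $O(\cdot)$ may depend on $z^*$. Thus
\[
\la=|\eta|^{3/2},\qquad|T|\sim\om\sim|\eta|^{1/2}.
\]
Let $v=\mathcal Cu_\eta$ and $\tau_0=1/|T|$. Put
\[
b=\frac{|\eta|}{|T|}=|T|-\frac{\la^2}{|T|},\qquad\text{so that}\qquad b^2=\frac{|\eta|}{1+\eta^2}.
\]
By \eqref{conformal}, \eqref{lens} and \eqref{data},
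\[
v(\tau_0,x)=\frac{e^{i\gamma}}\mu\,v_0\Big(\frac x\mu\Big),\qquad\mu=\frac\la{|T|},\qquad v_0=p+q,
\]
where
\[
p=e^{-i\frac{b|y|^2}4}P,\qquad q=e^{-i\frac{b|y|^2}4}\zeta=\la e^{-i\gamma}\Big(e^{i\frac{|x|^2}{4|T|}}z(T)\Big)(\la y).
\]
The last formula gives $\|q\|=\|z^*\|$ and
\[
\|q\|_{L^\infty}=O(\la),\qquad\|q\|_{L^4}^4=O(\la^2),\qquad\|\nabla q\|=O(\la/|T|)=O(\eta).
\]
By \eqref{zetaflat}, the terms in the mass and the energy of $v_0$ which involve both $p$ and $q$ are $O(\om^m)=O(\eta^2)$. Since $E(p)=E(P)+\frac{b^2}8\|yP\|^2$, we deduce from \eqref{massenergy} that
\begin{equation}\label{v0}
\begin{aligned}
\|v_0\|^2&=\|Q\|^2+\|z^*\|^2+\frac{|\eta|}4\|yQ\|^2+O(\eta^2),\\
E(v_0)&=\frac{b^2+\eta}8\|yP\|^2+O(\eta^2)=O(\eta^2).
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{v0close}
\|v_0-Q_b\|_{L^\infty}+\|\nabla(v_0-Q_b)\|=O(\eta),\qquad\|v_0-Q_b\|\le\alpha^*+O(\eta).
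\end{equation}

\step{3}{Application of the criterion}
We look for parameters such that $\e_0=\la_0e^{-i\gamma_0}v_0(\la_0\,\cdot)-Q_{b_0}$ satisfies \eqref{ortho}. The three scalar products are smooth functions of $(\la_0,b_0,\gamma_0)$ and of $v_0\in L^\infty$, and they vanish at $(1,b,0,Q_b)$. At $(1,0,0,Q)$, the derivatives of $\e_0$ with respect to the parameters are $\Lambda Q$, $\frac i4|y|^2Q$ and $-iQ$. The Jacobian matrix there is triangular, with diagonal entries $-\|yQ\|^2$, $-\frac14\|yQ\|^2$ and $\|\Lambda Q\|^2$. The implicit function theorem and \eqref{v0close} thus provide parameters with
\[
|\la_0-1|+|b_0-b|+|\gamma_0|=O(\eta),\qquad\|\e_0\|_{H^1}\le\alpha^*+O(\eta).
\]
In particular $b_0/\la_0=(1+o(1))|\eta|^{1/2}$, whereas $\sqrt{|E(v_0)|}=O(\eta)$ by \eqref{v0}. Also $\|\nabla v_0\|\to\|\nabla Q\|$ as $\eta\to0$. Together with the mass in \eqref{v0}, this proves \eqref{criterion} for $\alpha^*$ and $\eta^*$ small. By Proposition \ref{proploglog} and scaling, $v$ blows up in the log-log regime at a finite time $\tau^*>\tau_0$.

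\step{4}{Return to $u_\eta$}
Inverting \eqref{conformal}, we find that $u_\eta$ extends in $\Sigma$ up to the time
\[
T^*_\eta=-1/\tau^*\in(T_\eta,0).
\]
Hence $T^*_\eta<0$, and $T_\eta^*\to0$ as $\eta\to0$. By the virial identity, $\|xu_\eta(t)\|$ is bounded on $[T_\eta,T_\eta^*)$. So, with $t=-1/\tau$ and as $\tau\uparrow\tau^*$,
\[
\|\nabla u_\eta(t)\|=\tau\|\nabla v(\tau)\|+O(1),\qquad\tau^*-\tau=\tau\tau^*\,(T^*_\eta-t).
\]
The law \eqref{loglog} for $v$ at $\tau^*$ therefore gives the same law for $u_\eta$ at $T^*_\eta$.
\end{proof}

\begin{remark}[Continuation after the blow up time]
The loss of phase described in \cite{MRS} can also be read from these estimates. Let $\eta_n\downarrow0$ with $e^{i\pi/\sqrt{\eta_n}}\to e^{i\theta}$. Every $\theta$ is reached in this way, and every sequence $\eta_n\downarrow0$ has such a subsequence. By \eqref{uniform} and \eqref{afterzero}, the solutions $e^{i\theta}\overline{u_{\eta_n}(-t)}$ satisfy the hypothesis of Lemma \ref{lemmalimit}, with $e^{i\theta}\overline{z^*}$ in place of $z^*$. Hence, for $t>0$, $u_{\eta_n}(t)$ converges in $\Sigma$ to the Bourgain-Wang solution which blows up backward at time $0$ with singular part $e^{i\theta}S$ and regular part $z^*$.
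\end{remark}

\end{document}
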